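\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divi}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sF}{\mathscr F}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}

\title[The second plurigenus of \'etale quotients]
{The second plurigenus of \'etale quotients of varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of general type which has a finite \'etale cover of maximal Albanese dimension. We prove that $P_2(X)\ge 2$. This holds in particular if $\pi_1(X)$ has a generically large virtually nilpotent quotient. The geometric genus of such a variety may vanish, so $|2K_X|$ is the first pluricanonical system that always moves. Some consequences are given in Section \ref{variants}. We do not settle the corresponding question for arbitrary generically large fundamental groups, on which we comment in Section \ref{remark}.
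\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\ge1$, with plurigenera $P_m(X)=h^0(X,mK_X)$. A homomorphism $\rho$ from $\pi_1(X)$ to a group is \emph{generically large} if, for every positive-dimensional subvariety through a very general point, the fundamental group of its normalization has infinite image under $\rho$. Suppose that $X$ is of general type and that its algebraic fundamental group is generically large. Koll\'ar \cite{Kol93}, \cite[Chapter 16]{Kol95} proved that
$$
P_m(X)\ge 1\ \text{ for } m\ge2,\qquad P_m(X)\ge2\ \text{ for } m\ge4 .
$$
His theorem leaves the following question open.

\begin{que}\label{question}
Let $X$ be of general type with generically large algebraic fundamental group. Is $P_2(X)\ge2$?
\end{que}

The answer is positive if $X$ has maximal Albanese dimension. This follows from the characterization of abelian varieties by Chen and Hacon \cite{CH1}, which builds on work of Ein and Lazarsfeld \cite{EL}. Chen and Jiang \cite{CJ} later showed that the bicanonical map of such an $X$ is generically finite.

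These theorems do not descend along finite \'etale covers. If $Y\to X$ is \'etale of degree $d$, then $P_2(Y)=dP_2(X)$. So one has to prove $P_2(Y)>d$, where $d$ is arbitrary and $X$ itself may have no holomorphic $1$-forms and no canonical forms. In this paper we prove this inequality when $Y$ has maximal Albanese dimension.

\medskip
\textbf{The second plurigenus.}
Our main result is the following.

\begin{thm}[=Theorem \ref{main'}]\label{main}
Let $X$ be a smooth projective variety of general type and of positive dimension. Assume that some finite \'etale cover of $X$ has maximal Albanese dimension. Then $P_2(X)\ge2$.
\end{thm}

Here is an outline of the proof. Let $Y\to X$ be a Galois \'etale cover with group $G$, and let $a\colon Y\to A$ be an equivariant generically finite morphism to an abelian variety. As in Koll\'ar's work, we use the fact that the Euler characteristic of a sheaf pulled back from $X$ is divisible by $|G|$. We look for such a sheaf whose Euler characteristic lies strictly between $0$ and $P_2(Y)$.

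The obvious candidate $\omega_Y$ fails, because $\chi(\omega_Y)$ can vanish \cite[Example 1.13]{EL}, \cite{CDJ}. We therefore allow logarithmic poles along the ramification of $a$, and filter the polar components by the dimension of their images in $A$. The number of sections of a general twist of each step is divisible by $|G|$ (Lemma \ref{divisible}). An iterated residue argument produces sections whose poles are horizontal for a suitable fibration (Proposition \ref{nonvanishing}). We multiply them by paracanonical forms, a device taken from \cite{EL}, \cite{CH1}, and conclude that the first step with nonzero sections does not contain all the bicanonical forms.

\medskip
\textbf{Higher plurigenera and nilpotent quotients.}
Theorem \ref{main} has the following consequences.

\begin{cor}[=Corollary \ref{higher}]
Let $X$ be as in Theorem \ref{main}. Then $P_m(X)\ge m$ for every $m\ge2$.
\end{cor}

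\begin{cor}[=Corollary \ref{nilpotent}]
Let $X$ be a smooth projective variety of general type and of positive dimension. If there is a generically large homomorphism from $\pi_1(X)$ onto a virtually nilpotent group, then $P_2(X)\ge2$.
\end{cor}

\textbf{A remark on Question \ref{question}.}
We answer Question \ref{question} in every dimension for the varieties above, but not for all generically large fundamental groups. In Section \ref{remark} we indicate where the abelian variety is needed. We also show by examples that Theorem \ref{main} fails for $P_1$, and that it fails in intermediate Kodaira dimension.

\section{Preliminaries}

Varieties are irreducible and defined over $\mathbb C$. A morphism is called \emph{generically finite} if it is generically finite onto its image. We write line bundles additively, and we use the same letter for an element of $\Pic^0(A)$ and for its pullbacks.

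\medskip
\textbf{Generic vanishing.}
For a coherent sheaf $\sF$ on an abelian variety $A$, put
$$
V^i(\sF)=\{\beta\in\Pic^0(A)\mid H^i(A,\sF\otimes\beta)\ne0\}.
$$
The sheaf $\sF$ is \emph{GV} if $\codim V^i(\sF)\ge i$ for all $i>0$. In this case $h^0(\sF\otimes\beta)=\chi(\sF)$ for general $\beta$, so $\chi(\sF)\ge0$. It is \emph{M-regular} if $\codim V^i(\sF)>i$ for all $i>0$.

An M-regular sheaf is \emph{continuously globally generated} \cite[Proposition 2.13]{PP}. That is, for every dense open $U\subset\Pic^0(A)$ the evaluation map
$$
\bigoplus_{\beta\in U}H^0(A,\sF\otimes\beta)\otimes\beta^{-1}\longrightarrow\sF
$$
is surjective. In particular a nonzero M-regular sheaf has $\chi(\sF)>0$ and $V^0(\sF)=\Pic^0(A)$.

\begin{thm}[{\cite[Theorem 1.1]{CJ}}]\label{CJ}
Let $a\colon Y\to A$ be a generically finite morphism from a smooth projective variety to an abelian variety. Then
$$
a_*\omega_Y\cong\bigoplus_i p_i^*\sF_i\otimes\tau_i ,
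$$
where each $p_i\colon A\to A_i$ is a quotient with connected kernel, $\sF_i$ is a nonzero M-regular sheaf on $A_i$, and $\tau_i\in\Pic^0(A)$ is torsion.
\end{thm}

We use two consequences. First, $V^0(a_*\omega_Y)$ is the union of the cosets $p_i^*\Pic^0(A_i)-\tau_i$. Second, $a_*\omega_Y$ is torsion-free on $a(Y)$, so every summand has support $a(Y)$. Hence $a(Y)$ is invariant under translation by $\ker p_i$.

\medskip
\textbf{Logarithmic forms.}
Let $D$ be a reduced simple normal crossing (snc) divisor on a smooth projective variety $Y$. A \emph{stratum} of $(Y,D)$ is either $Y$ or an irreducible component of an intersection of components of $D$. We regard sections of $K_Y+D+\beta$ as rational $\beta$-valued top forms with at most simple poles along $D$. The following form of Koll\'ar's torsion-freeness theorem is due to Ambro and Fujino.

\begin{thm}[{\cite[Theorem 3.2]{Amb}, \cite[Theorem 6.3]{Fuj}}]\label{torsionfree}
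Let $a\colon Y\to A$ be a morphism to a projective variety, and let $i\ge0$. The support of any nonzero coherent subsheaf of $R^ia_*\omega_Y(D)$ contains the image of some stratum of $(Y,D)$.
\end{thm}

\textbf{Mixed Hodge modules.}
We use algebraic mixed Hodge modules \cite{Sai90}, with right $\mathscr D$-modules. They form an abelian category of finite length, and morphisms are strict for the Hodge filtration $F$. Restriction to an open set and direct image by a finite morphism are exact. A simple object is determined by its restriction to any open set meeting its support.

Fix an integer $n$. For a smooth variety $Z$ of dimension $d$, put
$$
\mathbf Q_Z=\Q^H_Z[d](d-n).
$$
This object is simple, and the Tate twist is chosen so that $F_{-n-1}\mathbf Q_Z=0$ and $F_{-n}\mathbf Q_Z=\omega_Z$. We omit direct images by closed embeddings from the notation. We need three facts.

\smallskip
(H1) Let $g\colon Z\to P$ be a morphism of smooth projective varieties, let $D$ be a reduced snc divisor on $Z$, and put
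$$
\sM=\mathcal H^0(g|_{Z\setminus D})_*\mathbf Q_{Z\setminus D}.
$$
Then $F_{-n-1}\sM=0$ and $F_{-n}\sM=g_*\omega_Z(D)$. If $D=0$, then $\sM$ is semisimple. See \cite{Sai90}, \cite{Sai91}.

\smallskip
(H2) Let $\Delta$ be a reduced divisor on a smooth variety $Z$, with complement $j\colon Z\setminus\Delta\to Z$. Then $\mathbf Q_Z\subset j_*\mathbf Q_{Z\setminus\Delta}$, and the quotient has underlying $\mathscr D$-module $\omega_Z(*\Delta)/\omega_Z$. Along the smooth locus of $\Delta$, the residue identifies this quotient with $\mathbf Q_\Delta$.

\smallskip
(H3) If $\sM$ is a mixed Hodge module on an abelian variety, then every $\operatorname{gr}^F_k\sM$ is a GV-sheaf \cite{PS}.

\smallskip
Suppose that $F_{-n-1}\sM=0$ in (H3). By strictness, $\chi(F_{-n}\sM)$ is the sum of the non-negative numbers $\chi(F_{-n}\sN)$, where $\sN$ runs over the composition factors of $\sM$. It is therefore positive as soon as one of them is. Note also that, by (H1) and (H3), $a_*\omega_Y(D)$ is GV for every morphism $a$ to an abelian variety.

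\section{Proof of The Main Theorem}

Throughout this section $X$ is as in Theorem \ref{main}, and $n=\dim X$. We are free to replace $X$ by another smooth projective birational model. We first choose a convenient cover. A fibration as in (2) below was constructed in \cite[Theorem 3.1]{CDJ}.

\begin{lem}\label{setup}
After a birational modification of $X$, there exist a connected Galois \'etale cover $Y\to X$ with group $G$ and a generically finite morphism $a\colon Y\to A$ to an abelian variety, with the following properties.

\emph{(1).} The image $a(Y)$ lies in no translate of a proper abelian subvariety. The group $G$ acts on $A$ by affine automorphisms, and $a$ is equivariant.

\emph{(2).} There is a quotient $p\colon A\to A'$ with connected kernel $S$ such that $\dim A'>0$ and $a(Y)+S=a(Y)$. The morphism $p\circ a$ factors as
$$
Y\xrightarrow{\ f\ }Y'\xrightarrow{\ b\ }A',
$$
where $Y'$ is smooth and projective, $f$ is surjective with connected fibres, and $b$ is generically finite. Moreover $H^0(Y',K_{Y'}+\alpha)\ne0$ for every $\alpha\in\Pic^0(A')$.

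\emph{(3).} The map $\mu\colon Y\to Y_c$ to the canonical model is a morphism. Thus $K_Y=\mu^*K_{Y_c}+N$, where the $\Q$-divisor $N\ge0$ is $\mu$-exceptional and $G$-invariant.

\emph{(4).} There are a nonzero $n$-form $\eta$ on $Y$, pulled back from $A$, and a $G$-invariant reduced snc divisor $\Sigma$ containing the supports of $N$ and $\divi\eta$, such that
\begin{equation}\tag{$*$}\label{star}
\parbox{0.8\textwidth}{every stratum $W\ne Y$ of $(Y,\Sigma)$ lies in a component $C$ of $\Sigma$ with $a(C)=a(W)$.}
\end{equation}
\end{lem}

\begin{proof}
Start with a Galois \'etale cover $Y$ of maximal Albanese dimension and its Albanese morphism $a$. Then (1) holds. Decompose $a_*\omega_Y$ as in Theorem \ref{CJ}. Since $Y$ is of general type, the components of $V^0(a_*\omega_Y)$, translated to the origin, generate $\Pic^0(A)$ \cite[Theorem 1]{CH2}. So some $A_i$ has positive dimension. Let $p\colon A\to A'$ be this quotient.

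Choose $\ell>0$ killing all the $\tau_i$, and replace $a$ by its base change under multiplication by $\ell$ on $A$. The new $Y$ is connected and Galois over $X$. Indeed, it corresponds to the kernel of the surjection $\pi_1(Y)\to H_1(A,\Z/\ell)$, and this kernel is normal in $\pi_1(X)$. The affine action of $\pi_1(X)$ on the universal cover of $A$ normalizes the lattice $\ell H_1(A,\Z)$, so (1) is preserved. Now $a_*\omega_Y$ has a direct summand $p^*\sF$ with $V^0(\sF)=\Pic^0(A')$, and $a(Y)+S=a(Y)$.

Let $Y'$ be a resolution of the base of the Stein factorization of $p\circ a$. The canonical model $Y_c$ exists by \cite{BCHM}. Every birational model of $Y$ is dominated by the pullback of a smooth modification of $X$, since the product of the $G$-translates of an ideal sheaf descends to $X$. So we may assume that $f$ and $\mu$ are morphisms.

The general fibre of $f$ has dimension $s=\dim S$. By \cite{Kol86} we have $R^sf_*\omega_Y=\omega_{Y'}$, and $R^jb_*R^if_*\omega_Y=0$ for $j>0$. Also $R^ja_*\omega_Y=0$ for $j>0$. Therefore
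$$
b_*\omega_{Y'}=R^s(p\circ a)_*\omega_Y=R^sp_*(a_*\omega_Y).
$$
The right hand side has $\sF\otimes R^sp_*\mathcal O_A\cong\sF$ as a direct summand. This proves (2) and (3).

Choose any nonzero $n$-form $\eta$ pulled back from $A$. After modifying $X$ again, the supports of $N$ and $\divi\eta$ lie in the preimage $\Sigma$ of an snc divisor on $X$. Blow up all zero-dimensional strata of $\Sigma$, then the strict transforms of all one-dimensional strata, and so on, and replace $\Sigma$ by its reduced preimage. This operation is $G$-equivariant. The new components correspond to the old strata other than $Y$. A collection of them meets only if the corresponding strata form a chain, and then each component of the intersection maps onto the smallest member of the chain. This gives \eqref{star}.
\end{proof}

We fix these data. Note that $f$ need not be $G$-equivariant. The next lemma is well known.

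\begin{lem}\label{multiplicative}
For $m\ge2$ and every $\beta\in\Pic^0(A)$ we have
$$
h^0(Y,mK_Y+\beta)=|G|\,P_m(X).
$$
\end{lem}

\begin{proof}
By the negativity lemma \cite[Lemma 3.39]{KM}, every effective divisor numerically equivalent to $mK_Y$ contains $mN$. So we may replace $mK_Y$ by $L=mK_Y-\lfloor(m-1)N\rfloor$. By Kawamata--Viehweg vanishing, $L+\beta$ has no higher cohomology. The line bundle $L$ is the pullback of a line bundle $L_X$ on $X$. Taking $G$-invariants shows that $L_X$ has no higher cohomology and that $h^0(L_X)=P_m(X)$. Finally $\chi(L+\beta)=\chi(L)=|G|\,\chi(L_X)$.
\end{proof}

\textbf{The polar divisor.}
Let $B$ be the identity component of the group of translations preserving $a(Y)$, so that $S\subset B$. Let $Z_0$ be the image of $Y$ in $A/B$, and let $H\subset H^0(Y,K_Y)$ be the space of $n$-forms pulled back from $A$.

Every element of $H$ is the wedge product of a fixed form restricting to a volume form on $B$ with a top form on $Z_0$. So the ratio of two nonzero elements of $H$ is a rational function on $Z_0$. Hence the part of $\divi\eta$ dominating $Z_0$ is the same for all nonzero elements of $H$. The group $G$ preserves $H$ and acts compatibly on $Z_0$, so this part is $G$-invariant.

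Put
$$
\Gamma=\divi\eta-N\sim_\Q\mu^*K_{Y_c}.
$$
This $\Q$-divisor is nef and big, and it is effective by the negativity lemma. We define three kinds of reduced divisors:

\smallskip
$\bullet$ $T$ is the sum of the components of $\Gamma$ which dominate $Z_0$;

$\bullet$ $T_k$, for $0\le k\le n$, is the sum of the components $C$ of $T$ with $\dim a(C)\ge k$;

$\bullet$ $T^h$ is the sum of the components of $\Gamma$ which dominate $Y'$.

\smallskip
\noindent
Thus $T=T_0\ge T_1\ge\dots\ge T_n=0$, and every $T_k$ is $G$-invariant. We have $T^h\le T$ because $S\subset B$. Every element of $H$ vanishes along $T$.

For a reduced divisor $D\le\Sigma$ we write
$$
h(D)=\chi(a_*\omega_Y(D)).
$$
By generic vanishing, $h(D)=h^0(Y,K_Y+D+\beta)$ for general $\beta\in\Pic^0(A)$. Since $\Sigma$ is snc, a component of $\Sigma$ containing a stratum of $(Y,D)$ is a component of $D$. So \eqref{star} also holds with $D$ in place of $\Sigma$.

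\begin{lem}[Divisibility]\label{divisible}
For every $k$, the number $h(T_k)$ is divisible by $|G|$.
\end{lem}

\begin{proof}
It suffices to show that $R^ia_*\omega_Y(T_k)=0$ for $i>0$. For then $h(T_k)=\chi(Y,\omega_Y(T_k))$, and $\omega_Y(T_k)$ is pulled back from $X$.

First let $k=0$. Over a dense open subset of $Z_0$, the divisor $T$ is the support of $\Gamma$. There $T=(T-\epsilon\Gamma)+\epsilon\Gamma$ is the sum of a klt boundary and a relatively nef and big divisor, for small rational $\epsilon>0$. By relative Kawamata--Viehweg vanishing, the support of $R^ia_*\omega_Y(T)$ does not dominate $Z_0$ for $i>0$. Every stratum of $(Y,T)$ dominates $Z_0$ by \eqref{star}. So these sheaves vanish by Theorem \ref{torsionfree}.

For arbitrary $k$, the sheaves $R^ia_*\omega_Y(T_k)$ and $R^ia_*\omega_Y(T)$ agree outside $a(T-T_k)$. Hence for $i>0$ the former is supported in dimension less than $k$. The image of every stratum of $(Y,T_k)$ has dimension at least $k$ by \eqref{star}. We conclude again by Theorem \ref{torsionfree}.
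\end{proof}

\begin{lem}[Lifting]\label{lifting}
Let $w<n$, and let $D=D'+E\le\Sigma$ with $D'$ and $E$ reduced. Assume that the components of $D'$ have images of dimension greater than $w$ in $A$, and that $\dim a(E)\le w$. Then for general $\beta\in\Pic^0(A)$ the restriction
$$
H^0(Y,K_Y+D+\beta)\longrightarrow H^0(E,(K_Y+D+\beta)|_E)
$$
is surjective.
\end{lem}

\begin{proof}
The image of the connecting map $a_*(\omega_Y(D)|_E)\to R^1a_*\omega_Y(D')$ is supported in dimension at most $w$. It is zero by \eqref{star} and Theorem \ref{torsionfree}. So $a_*\omega_Y(D)\to a_*(\omega_Y(D)|_E)$ is surjective. Its kernel $a_*\omega_Y(D')$ is GV, so a general twist of the kernel has no $H^1$.
\end{proof}

\begin{prop}[Nonvanishing]\label{nonvanishing}
We have $h(T^h)>0$.
\end{prop}

\begin{proof}
Let $P=Y'\times_{A'}A$. This is an $S$-torsor over $Y'$, hence a smooth projective variety of dimension $n$. The morphism $a$ factors as
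$$
Y\xrightarrow{\ g\ }P\xrightarrow{\ c\ }A .
$$
Here $g$ is surjective and generically finite. The morphism $c$ is $S$-equivariant, and it is finite over the preimage of the open subset of $A'$ over which $b$ is finite. Put $U=Y\setminus T^h$ and
$$
\sM=\mathcal H^0(g|_U)_*\mathbf Q_U,\qquad \sM_A=\mathcal H^0(a|_U)_*\mathbf Q_U .
$$
By (H1), $F_{-n}\sM=g_*\omega_Y(T^h)$ and $F_{-n}\sM_A=a_*\omega_Y(T^h)$.

\smallskip
\emph{Step 1. For general $y\in Y'$, the restriction of $F_{-n}\sM$ to the fibre $P_y\cong S$ is continuously globally generated.}

Let $Y_y=f^{-1}(y)$. By generic base change, this restriction is the direct image of $\omega_{Y_y}(T^h|_{Y_y})$. The snc divisor $T^h|_{Y_y}$ is the support of the effective nef and big $\Q$-divisor $\Gamma|_{Y_y}$. Apply Kawamata--Viehweg vanishing, in its absolute and relative forms, with the klt boundary $(T^h-\epsilon\Gamma)|_{Y_y}$. It shows that no twist of the direct image by an element of $\Pic^0(S)$ has higher cohomology. So the direct image is M-regular.

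\smallskip
\emph{Step 2. Iterated residues.}

Call a closed subvariety $Z\subset P$ \emph{admissible} if it dominates $Y'$ and there is an open set $V\subset P$, with $Z\cap V$ nonempty and smooth, together with a nonzero morphism
$$
\phi\colon\sM|_V\longrightarrow\mathbf Q_{Z\cap V}.
$$
Such a $\phi$ is surjective, because its target is simple. The variety $P$ itself is admissible: use the trace over an open set which avoids $g(T^h)$ and over which $g$ is finite and \'etale. Choose an admissible $Z$ of minimal dimension.

We claim that $Z$ is not invariant under any nonzero abelian subvariety $J\subset S$. Suppose that it is. We may assume that $V$ is affine, so that $Z\setminus V$ has pure codimension one in $Z$. Let $Z^\circ$ be the smooth locus of $Z$ with the $J$-invariant components of $Z\setminus V$ removed. Then $Z^\circ$ is $J$-invariant and contains $Z\cap V$. Moreover $\Delta=Z^\circ\setminus V$ is a divisor with no $J$-invariant component.

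Put $V^\circ=P\setminus(Z\setminus Z^\circ)$, and let $j\colon Z^\circ\setminus\Delta\to Z^\circ$ be the inclusion. By adjunction $\phi$ extends to a morphism
$$
\phi^\circ\colon\sM|_{V^\circ}\longrightarrow j_*\mathbf Q_{Z^\circ\setminus\Delta}.
$$

Assume that the composition of $\phi^\circ$ with the projection to the quotient by $\mathbf Q_{Z^\circ}$ is nonzero. The sheaf $\omega_{Z^\circ}(*\Delta)/\omega_{Z^\circ}$ has no nonzero local sections supported in codimension two in $Z^\circ$. So the composition is nonzero at the generic point of some component of $\Delta$. Let $Z_1$ be the closure of this component. As $Z_1$ is not $J$-invariant, we have $Z_1+J=Z$, so $Z_1$ dominates $Y'$. By (H2), $Z_1$ is admissible. This contradicts the minimality of $Z$.

Therefore $\phi^\circ$ maps $\sM|_{V^\circ}$ onto $\mathbf Q_{Z^\circ}$. By strictness we get a surjection
$$
F_{-n}\sM|_{V^\circ}\longrightarrow\omega_{Z^\circ}.
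$$
Choose a $J$-orbit $O\subset Z^\circ$ lying over a general point $y\in Y'$. The line bundle $\omega_{Z^\circ}|_O$ is $J$-equivariant and $O$ is a $J$-torsor, so this line bundle is trivial. Thus $F_{-n}\sM|_{P_y}$ has $\mathcal O_O$ as a quotient. But $H^0(O,\beta|_O)=0$ for general $\beta\in\Pic^0(S)$. This contradicts Step 1 and proves the claim.

\smallskip
\emph{Step 3. Let $\widetilde Z\to Z$ be a resolution and let $e\colon\widetilde Z\to A$ be the induced morphism. Then $\chi(e_*\omega_{\widetilde Z})>0$.}

The morphism $e$ is generically finite, since $Z$ dominates $Y'$. Choose a holomorphic form on $A$ of degree $\dim Z-\dim Y'$ which is nonzero on a general fibre of $Z\to Y'$. Its wedge product with the pullback of a nonzero section of $K_{Y'}+\alpha$ is a nonzero section of $K_{\widetilde Z}+\alpha$. By Lemma \ref{setup}(2) we obtain
$$
p^*\Pic^0(A')\subset V^0(e_*\omega_{\widetilde Z}).
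$$
Apply Theorem \ref{CJ} to $e$. For some summand, with quotient $A\to A/J$, the subgroup $p^*\Pic^0(A')$ lies in a coset of $\Pic^0(A/J)$. This forces $J\subset S$.

The image $c(Z)$ is $J$-invariant. The irreducible variety $Z+J$ dominates $Y'$, so it is generically finite over its image $c(Z)+J=c(Z)$. Hence $Z+J=Z$, and $J=0$ by Step 2. This summand is therefore a nonzero M-regular sheaf on $A$, and it has positive Euler characteristic. The other summands are GV, so the assertion follows.

\smallskip
\emph{Step 4. Conclusion.}

By (H1), the module $\sN=\mathcal H^0e_*\mathbf Q_{\widetilde Z}$ is semisimple, and $F_{-n}\sN=e_*\omega_{\widetilde Z}$. By Step 3 it has a simple summand $\sN_0$ with $\chi(F_{-n}\sN_0)>0$. The support of $\sN_0$ is $c(Z)$, because $e_*\omega_{\widetilde Z}$ is torsion-free on $c(Z)$.

Since $Z$ is admissible, the simple module on $P$ extending $\mathbf Q_{Z\cap V}$ is a composition factor of $\sM$. Choose an open set $A^\circ\subset A$ meeting $c(Z)$, such that over $A^\circ$ the morphism $c$ is finite and $\widetilde Z\to Z$ is an isomorphism. Over $A^\circ$ the functor $c_*$ is exact. It sends $\sM$ to $\sM_A$, and it sends the above composition factor to $\sN$. So $\sN|_{A^\circ}$ is a subquotient of $\sM_A|_{A^\circ}$. It follows that $\sN_0$ is a composition factor of $\sM_A$. By (H3),
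$$
h(T^h)=\chi(F_{-n}\sM_A)\ge\chi(F_{-n}\sN_0)>0. \qedhere
$$
\end{proof}

\begin{thm}\label{main'}
Let $X$ be a smooth projective variety of general type and of positive dimension. Assume that some finite \'etale cover of $X$ has maximal Albanese dimension. Then $P_2(X)\ge2$.
\end{thm}

\begin{proof}
By Lemmas \ref{multiplicative} and \ref{divisible}, it is enough to find $k$ with
\begin{equation}\label{goal}
0<h(T_k)<P_2(Y).
\end{equation}
Multiplication by any nonzero element of $H$ embeds $H^0(K_Y+T_k+\beta)$ in $H^0(2K_Y+\beta)$. So $h(T_k)\le P_2(Y)$ for all $k$. By Proposition \ref{nonvanishing}, $h(T)\ge h(T^h)>0$.

\smallskip
\emph{Case 1. The morphism $a$ is not surjective.}

By Lemma \ref{setup}(1), $a(Y)$ is not a translate of an abelian subvariety. Its Gauss map is therefore nonconstant, so $H$ contains a form $\eta_1$ which is not proportional to $\eta$. Suppose that $h(T)=P_2(Y)$. Then for general $\beta$, multiplication by $\eta$ and multiplication by $\eta_1$ are both isomorphisms
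$$
H^0(K_Y+T+\beta)\longrightarrow H^0(2K_Y+\beta).
$$
Multiplication by $\eta_1/\eta$ is then an endomorphism of the nonzero finite-dimensional space on the left. It has an eigenvector, so $\eta_1/\eta$ is constant, a contradiction. Thus \eqref{goal} holds with $k=0$.

\smallskip
\emph{Case 2. The morphism $a$ is surjective.}

Let $w\in\{0,\dots,n\}$ be the largest integer with $h(T_w)>0$. We show that \eqref{goal} holds with $k=w$. Suppose that it does not. Then
\begin{equation}\label{equal}
H^0(Y,2K_Y+\beta)=\eta\cdot H^0(Y,K_Y+T_w+\beta)\qquad\text{for general }\beta .
\end{equation}

Write $\eta=f^*\eta'\wedge\theta$, where $\eta'$ is the pullback to $Y'$ of a volume form of $A'$, and $\theta$ is pulled back from $A$. Choose a non-torsion $\alpha\in\Pic^0(A')$ and a nonzero $\sigma\in H^0(Y',K_{Y'}+\alpha)$. Put
$$
t=f^*\sigma\wedge\theta\in H^0(Y,K_Y+\alpha),\qquad
\varphi=t/\eta=f^*(\sigma/\eta').
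$$
Then $\varphi$ is a nonzero rational section of $\alpha$, and no component of its divisor dominates $Y'$. In particular $t$ vanishes along $T^h$.

Let $W\subset Y$ be a smooth closed subvariety dominating $Y'$. The kernel of $\Pic^0(A')\to\Pic^0(W)$ is finite. So $\alpha|_W$ is nontrivial and has no nonzero regular section. Hence
\begin{equation}\label{pole}
\varphi|_W\ \text{ is a nonzero rational section which has a pole.}
\end{equation}

From now on $\beta$ is very general, so that $\beta+j\alpha$ is general for every $j\ge0$.

Suppose first that $w=n$, so that $T_w=0$. Take $0\ne u\in H^0(K_Y+\beta)$. Applying \eqref{equal} to the product $tu=\eta\varphi u$ gives $\varphi u\in H^0(K_Y+\beta+\alpha)$. By induction $\varphi^ju$ is regular for every $j$. This contradicts \eqref{pole} for $W=Y$.

Now suppose that $w<n$. Let $D$ be the sum of the common components of $T^h$ and $T_w$. Write $D=D'+E$, where $E$ consists of the components whose images in $A$ have dimension exactly $w$. Thus $D'\le T_{w+1}$.

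We claim that $E$ is disjoint from $T_w-D$. Otherwise, let $W$ be a component of $C\cap C'$, where $C$ is a component of $E$ and $C'$ is a component of $T_w-D$. By \eqref{star}, $a(W)$ equals $a(C)$ or $a(C')$. In the first case $a(C)\subset a(C')$. In the second case $a(C')\subset a(C)$, and equality holds because $\dim a(C')\ge w=\dim a(C)$. In both cases $C'$ dominates $A'$, hence also $Y'$. So $C'$ is a component of $D$, which is absurd. The claim gives
\begin{equation}\label{same}
\omega_Y(T_w)|_E=\omega_Y(D)|_E .
\end{equation}

By Proposition \ref{nonvanishing} there is a nonzero $u_0\in H^0(K_Y+T^h+\beta)$. Applying \eqref{equal} to $\eta u_0$, we see that the poles of $u_0$ also lie in $T_w$. So $u_0\in H^0(K_Y+D+\beta)$. Since $h(D')\le h(T_{w+1})=0$, the restriction of $u_0$ to some component $E_1$ of $E$ is nonzero.

We construct inductively sections $u_j\in H^0(K_Y+D+\beta+j\alpha)$ with
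$$
u_j|_{E_1}=(\varphi|_{E_1})^j\,u_0|_{E_1}.
$$
Given $u_j$, the product $tu_j=\eta\varphi u_j$ is a regular section of $2K_Y+\beta+(j+1)\alpha$, because $t$ vanishes along $D$. By \eqref{equal},
$$
\varphi u_j\in H^0(Y,K_Y+T_w+\beta+(j+1)\alpha).
$$
By \eqref{same}, its restriction to $E$ is a section of $(K_Y+D+\beta+(j+1)\alpha)|_E$. Lemma \ref{lifting} lifts this restriction to the required section $u_{j+1}$.

Thus $(\varphi|_{E_1})^j\,u_0|_{E_1}$ is a regular section of $(K_Y+D+\beta+j\alpha)|_{E_1}$ for every $j$. It follows that $\varphi|_{E_1}$ has no pole. Since $E_1$ dominates $Y'$, this contradicts \eqref{pole}.
\end{proof}

\section{Variants}\label{variants}

\subsection{Variant: higher plurigenera and free actions}

\begin{cor}\label{higher}
Let $X$ be as in Theorem \ref{main'}. Then $P_m(X)\ge m$ for every $m\ge2$.
\end{cor}

\begin{proof}
Keep the notation of the previous section. There exist $\alpha\in\Pic^0(A)$ and $t\in H^0(K_Y+\alpha)$ such that $t/\eta$ has a pole. In Case 1 take $\alpha=0$ and $t=\eta_1$, and in Case 2 use \eqref{pole}.

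Let $m\ge2$, and assume inductively that $P_m(X)\ge m$. Multiplication by $\eta$ and Lemma \ref{multiplicative} give $P_{m+1}(X)\ge P_m(X)$. If equality held, then
$$
H^0((m+1)K_Y+\beta)=\eta\cdot H^0(mK_Y+\beta)
$$
for every $\beta$. For $0\ne u\in H^0(mK_Y)$, all the products $(t/\eta)^ju$ would then be regular, which is impossible. So $P_{m+1}(X)\ge m+1$.
\end{proof}

\begin{cor}
Let $Y$ be a smooth projective variety of positive dimension, of general type and of maximal Albanese dimension. A finite group acting freely on $Y$ has order at most $P_2(Y)/2$.
\end{cor}

\begin{proof}
Let $G$ be the group. The proof of Lemma \ref{multiplicative} gives $P_2(Y)=|G|\,P_2(Y/G)$. Now apply Theorem \ref{main'} to $Y/G$.
\end{proof}

\subsection{Variant: nilpotent quotients}

We use a theorem of Campana \cite{Cam}. Let $Y$ be a smooth projective variety and let $Y_0$ be a smooth model of its Albanese image. Then every homomorphism from $\pi_1(Y)$ to a torsion-free nilpotent group factors through $\pi_1(Y_0)$.

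\begin{cor}\label{nilpotent}
Let $X$ be a smooth projective variety of general type and of positive dimension. If there is a generically large homomorphism $\rho$ from $\pi_1(X)$ onto a virtually nilpotent group, then $P_2(X)\ge2$.
\end{cor}

\begin{proof}
The image of $\rho$ is finitely generated, so it has a torsion-free nilpotent subgroup of finite index. Let $Y\to X$ be the corresponding \'etale cover. By Campana's theorem, $\rho$ is trivial on the fundamental group of a component of a general Albanese fibre of $Y$. Since $\rho$ is generically large, such a component is a point. So $Y$ has maximal Albanese dimension, and Theorem \ref{main'} applies.
\end{proof}

\section{A remark on Question \ref{question}}\label{remark}

The first example shows that $P_2$ cannot be replaced by $P_1$, either in Theorem \ref{main} or in Question \ref{question}.

\begin{exa}
Beauville's surface \cite[Chapter X]{Bea} is a free quotient of the product of two Fermat quintic curves by $(\Z/5)^2$, and it has $p_g=q=0$. Its products with curves of genus $2$ satisfy the hypotheses of Theorem \ref{main} and have $P_1=0$. This gives examples in every dimension $n\ge2$.
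\end{exa}

For varieties of maximal Albanese dimension, $P_2\ge2$ holds as soon as the Kodaira dimension is positive \cite{CH1}. This stronger statement does not pass to \'etale quotients.

\begin{exa}
Let $C$ be the smooth projective model of $y^3=(x^2-1)(x^2-4)^2$. It has genus $2$, and it is a $\Z/3$-cover of $\mathbb P^1$ branched at four points $x_1,\dots,x_4$. Let $\Z/3$ act on an elliptic curve $E$ by translation by a point of order $3$, and put $X=(C\times E)/(\Z/3)$. The action is free and $\kappa(X)=1$. However,
$$
P_2(X)=\dim H^0(C,2K_C)^{\Z/3}
=h^0\Bigl(\mathbb P^1,\,2K_{\mathbb P^1}+\sum_{i=1}^4\bigl\lfloor\tfrac43\bigr\rfloor x_i\Bigr)=1 .
$$
\end{exa}

\textbf{The general case.}
Our proof uses the abelian variety in two essential ways. Its invariant forms give the $G$-invariant divisor $T$ inside a canonical divisor of $Y$. Its Picard variety gives the fibration $f$ and the section $\varphi$. We know no substitute for either when the fundamental group is an arbitrary generically large group, and we make no claim about Question \ref{question} in that generality.

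\end{document}
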